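\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\Hn}{\mathcal{H}^{N-1}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[A short proof for transparent media with $L^1$--data]
{A short existence proof for the stationary transparent media equation with $L^1$--data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balducci and Segura de Le\'on proved that the Dirichlet problem for
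$-\dv(u^m Du/|Du|)=f$ has a solution without jumps for every $m>0$ and every
nonnegative $f\in L^1(\Omega)$. We give a short proof of their theorem which
does not rely on the existence theory for bounded data. The solution is
obtained from the $p$-Laplace equation in a single passage to the limit. The
absence of jumps, the identification of the vector field and the boundary
condition all follow from one inequality and the Leibniz rule for bounded
fields. The boundary identity is shown to hold on the whole of $\partial\Omega$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{prob}
\begin{cases}
\displaystyle -\dv\left(u^m\frac{Du}{|Du|}\right)=f & \text{in $\Omega$,}\\
u=0 & \text{on $\partial\Omega$,}
\end{cases}
\end{equation}
in a bounded Lipschitz open set, with $m>0$ and $0\le f\in L^1(\Omega)$.

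The operator comes from flux limited models of radiation in transparent media.
The evolution equation with $m=1$ is analyzed in \cite{ACMM}. The resolvent
equation is studied in \cite{GMP}, where its solutions are shown to have no
jump part. For problem \eqref{prob}, bounded solutions are constructed in
\cite{BOPS} when $f\in L^{N,\infty}(\Omega)$, by a vanishing viscosity method.
Existence for all nonnegative integrable data is the main theorem of Balducci
and Segura de Le\'on in \cite{BS}.

The proof in \cite{BS} starts from the solutions that \cite{BOPS} provides for
truncated data, and performs a second passage to the limit. Its main obstacle
is that the flux $z=u^mw$, where $w$ stands for $Du/|Du|$, is unbounded. To
overcome it, the authors work with the generalized pairings of \cite{CDCS} and
construct the measures $(z,D\chi_{\{u>k\}})$. They then exclude jumps through
one-sided normal traces on hypersurfaces, prove a locality property of the
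pairing, and obtain the normal trace of $z$ on $\partial\Omega$ by weak
compactness.

We prove the same theorem without any of these steps and without the existence
result of \cite{BOPS}. The argument has two parts, and $m$ plays no role in
either, since we work with $v=u^m$.
\begin{itemize}
\item We solve $-\Delta_pU=f$, with $f$ truncated, and obtain $v$ as a limit of
$U^{p-1}$ when $p\to1$. Lower semicontinuity gives, up to the boundary, a
rigorous form of the inequality
\begin{equation}\label{formal}
-\dv w\ge |D\log v|+\frac fv .
\end{equation}
\item We multiply \eqref{formal} by $v$ and compare the result with
$-\dv(vw)=f$. As $|w|\le1$, the Leibniz rule gives $v^*|D\log v|\le|Dv|$, where
$v^*$ is the precise representative. The opposite inequality is always true,
and it is strict at a jump because the arithmetic mean exceeds the logarithmic
mean. So $v$ has no jumps and \eqref{formal} is an equality.
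\end{itemize}
In the actual proof we multiply by $v$ truncated at height $k$. The resulting
error has mass at most $\int_{\{v>k\}}f$, both inside $\Omega$ and on
$\partial\Omega$, and so the same computation also yields the boundary
condition.

Several of the ideas involved are known. That the operator in \eqref{prob} is
the formal limit of $\Delta_p(u^{m/(p-1)})$ is recalled in \cite{BOPS,BS},
although it is not used in the proofs there. Up to a logarithm, our
substitution is the one by which Moser \cite{Mo} constructed the weak inverse
mean curvature flow of Huisken and Ilmanen \cite{HI}. For $p$-capacitary
potentials in a smooth bounded domain, the limit is identified in \cite{BMRSX}
with the flow with outer obstacle of \cite{X}, whose boundary condition is the
analogue of ours. The limit $p\to1$ with $L^1$--data is studied in \cite{MST}
in connection with the $1$-Laplacian, and our level set estimate is the
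classical truncation argument of \cite{B6}. Finally, the idea of excluding
jumps by playing a total variation term against Anzellotti's bound for the
pairing comes from $1$-Laplace equations with a gradient term, see
\cite{ADS,MS}. Our contribution is to reduce the whole theorem of \cite{BS} to
this mechanism.

The plan is the following.
\begin{itemize}
\item Section \ref{sec2}: notation and standard facts on functions of bounded
variation.
\item Section \ref{sec3}: the classical results on divergence--measure fields
that we use.
\item Section \ref{sec4}: the definition of solution and the theorem.
\item Section \ref{sec5}: the proof.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded open set with Lipschitz
boundary and outer unit normal $\nu$. We write $|E|$ for the Lebesgue measure
of $E$, $\Hn$ for the Hausdorff measure and $\mu\res E$ for the restriction of
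a measure. Functions and vector fields on $\Omega$ are extended by zero when
they are regarded on $\R^N$. For $s\ge0$ and $0<a<b<\infty$ we set
\[
T_b(s):=\min\{s,b\},\qquad T_{a,b}(s):=\min\{\max\{s,a\},b\}.
\]
The Marcinkiewicz space $L^{q,\infty}(\Omega)$ consists of the measurable
functions $g$ such that $\sup_{t>0}t^q|\{|g|>t\}|<\infty$. We denote by
$\mathcal S_1$ the constant in Sobolev's inequality
$\|g\|_{L^{N/(N-1)}(\Omega)}\le\mathcal S_1\into|\nabla g|$ on
$W^{1,1}_0(\Omega)$.

\subsection{Background on \texorpdfstring{$BV$ and $TBV$}{BV and TBV} functions}
\label{subsBV}
For a measurable function $g$ and $x\in\Omega$, let
\begin{align*}
g^\lor(x)&:=\inf\{t:\ \{g>t\}\text{ has density $0$ at $x$}\},\\
g^\land(x)&:=\sup\{t:\ \{g<t\}\text{ has density $0$ at $x$}\},
\end{align*}
and $S_g^*:=\{x\in\Omega: g^\land(x)<g^\lor(x)\}$.

The facts below can be found in \cite[Chapter 3]{AFP}. Let $g\in BV(\Omega)$.
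We denote by $S_g$ the set of points where $g$ has no approximate limit
$\tilde g$, and by $J_g\subset S_g$ the jump set, on which the one-sided limits
are the real numbers $g^\land<g^\lor$. One has $\Hn(S_g\setminus J_g)=0$
(\cite[Theorem 3.78]{AFP}). The precise representative $g^*$ equals $\tilde g$
outside $S_g$ and $(g^\lor+g^\land)/2$ on $J_g$. The diffuse part of $Dg$ is
$\tilde Dg:=Dg\res(\Omega\setminus S_g)$. If $\Phi$ is Lipschitz and
nondecreasing, then $\Phi(g)\in BV(\Omega)$ and the chain rule
(\cite[Theorem 3.99]{AFP}) gives
\begin{equation}\label{chain}
|D\Phi(g)|=\Phi'(\tilde g)\,|\tilde Dg|
+\big(\Phi(g^\lor)-\Phi(g^\land)\big)\,\Hn\res J_g .
\end{equation}
The function $g$ has a trace $g^\Omega\in L^1(\partial\Omega)$, and
$\Phi(g)^\Omega=\Phi(g^\Omega)$. Its extension by zero lies in $BV(\R^N)$ and
satisfies (\cite[Theorem 3.87 and Corollary 3.89]{AFP})
\begin{equation}\label{ext}
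|Dg|\res\partial\Omega=|g^\Omega|\,\Hn\res\partial\Omega .
\end{equation}

As in \cite{BS}, a nonnegative measurable function $u$ belongs to
$TBV(\Omega)$ if $T_{a,b}(u)\in BV(\Omega)$ for all $0<a<b<\infty$, and to
$DTBV(\Omega)$ if in addition $\Hn(S^*_u)=0$. Its trace is
\[
u^\Omega:=\lim_{a\to0,\ b\to\infty}T_{a,b}(u)^\Omega\in[0,\infty].
\]
Since traces commute with Lipschitz maps, this limit exists $\Hn$-a.e., and we
have $T_{a,b}(u)^\Omega=T_{a,b}(u^\Omega)$ and $(u^m)^\Omega=(u^\Omega)^m$.

\section{Divergence--measure fields}\label{sec3}

For $r\in\{1,\infty\}$, let $\DM^r(\Omega)$ be the space of fields
$Y\in L^r(\Omega)^N$ whose divergence $\dv Y$ in $\Omega$ is a finite measure.
We write $\Div Y$ for the distributional divergence in $\R^N$ of the extension
by zero:
\[
\langle\Div Y,\varphi\rangle:=-\into Y\cdot\nabla\varphi,
\qquad\varphi\in C^1_c(\R^N).
\]
A function $[Y,\nu]\in L^1(\partial\Omega)$ is the \emph{weak normal trace} of
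$Y\in\DM^1(\Omega)$ if the Gauss--Green formula
\[
\into Y\cdot\nabla\varphi+\into\varphi\dv Y
=\int_{\partial\Omega}\varphi\,[Y,\nu]\,d\Hn
\]
holds for all $\varphi\in C^1_c(\R^N)$. Equivalently,
\begin{equation}\label{green}
\Div Y=(\dv Y)\res\Omega-[Y,\nu]\,\Hn\res\partial\Omega .
\end{equation}

\subsection{Bounded fields}
All we need from the theory of pairings is the next classical statement, see
\cite[Theorem 1.2]{A}, \cite[Section 3]{CF} and \cite[Section 5]{C}.

\begin{lemma}\label{anz}
Let $Y\in\DM^\infty(\Omega)$ with $|Y|\le1$, and let
$g\in BV(\Omega)\cap L^\infty(\Omega)$. Then $\dv Y$ vanishes on $\Hn$-null
sets, $gY\in\DM^\infty(\Omega)$ and
\begin{equation}\label{leibniz}
|\dv(gY)-g^*\dv Y|\le|Dg|\quad\text{as measures in $\Omega$.}
\end{equation}
Moreover, $Y$ and $gY$ have weak normal traces, which satisfy
\begin{equation}\label{leibnizbd}
|[Y,\nu]|\le1,\qquad [gY,\nu]=g^\Omega\,[Y,\nu]
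\quad\text{$\Hn$-a.e. on $\partial\Omega$.}
\end{equation}
\end{lemma}

\subsection{Fields with integrable divergence}
For unbounded fields only a definition is required. If $z\in L^1(\Omega)^N$,
$\dv z\in L^1(\Omega)$ and $g\in L^\infty(\Omega)$, the pairing used in
\cite{BS,CDCS} is the distribution
\begin{equation}\label{pairing}
(z,Dg):=\dv(gz)-g\dv z\quad\text{in $\Omega$.}
\end{equation}
It does not change when a constant is added to $g$.

\section{The main result}\label{sec4}

We use the notion of solution of \cite[Definition 4.1]{BS}.

\begin{defin}\label{defsol}
A solution to \eqref{prob} is a nonnegative function $u\in DTBV(\Omega)$ with
the following properties. First, $u^m\in L^{\frac N{N-1},\infty}(\Omega)$ and
$T_b(u)^{m+1}\in BV(\Omega)$ for a.e. $b>0$. Second, for some
$w\in L^\infty(\Omega)^N$ with $|w|\le1$, the field $z:=u^mw$ lies in
$\DM^1(\Omega)$, has a weak normal trace $[z,\nu]\in L^1(\partial\Omega)$, and
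satisfies
\begin{gather}
-\dv z=f\quad\text{as distributions in $\Omega$,}\label{sol1}\\
(z,DT_{a,b}(u))=\frac1{m+1}\,|DT_{a,b}(u)^{m+1}|
\quad\text{as measures in $\Omega$,}\label{sol2}\\
[z,\nu]=-(u^\Omega)^m
\quad\text{$\Hn$-a.e. on $\partial\Omega\cap\{u^\Omega>0\}$,}\label{sol3}
\end{gather}
where \eqref{sol2} is required for a.e. $0<a<b<\infty$.
\end{defin}

\begin{theorem}\label{main}
For every $m>0$ and every $0\le f\in L^1(\Omega)$, problem \eqref{prob} has a
solution $u$ in the sense of Definition \ref{defsol}. For this solution,
$T_b(u)^{m+1}\in BV(\Omega)$ and \eqref{sol2} hold for all $0<a<b<\infty$, and
the identity in \eqref{sol3} holds $\Hn$-a.e. on the whole of $\partial\Omega$.
\end{theorem}

\begin{remark}
The first sentence is \cite[Theorem 4.3]{BS}. The second comes out of the proof
at no extra cost. Together with the Gauss--Green formula, it gives
$\int_{\partial\Omega}(u^\Omega)^m\,d\Hn=\into f$.
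\end{remark}

\section{Proof of the main result}\label{sec5}

We put $M:=\|f\|_{L^1(\Omega)}$. A continuous, piecewise $C^1$ function $h$ on
$[0,\infty)$ will be called \emph{admissible} if there are constants $c,K>0$
such that
\begin{equation}\label{adm}
h=0\ \text{ on $[0,c]$},\qquad 0\le s^2h'(s)\le K .
\end{equation}
We always associate with $h$ the function
\[
H(s):=\int_0^s t\,h'(t)\,dt .
\]
Both $h$ and $H$ are nonnegative and Lipschitz, and $h$ is bounded. The basic
example is, for $a>0$,
\begin{equation}\label{ha}
h_a(s):=\frac1a-\frac1{\max\{s,a\}},\qquad
H_a(s)=\log\frac{\max\{s,a\}}a .
\end{equation}

\subsection{Approximation and a priori estimates}
For an integer $n\ge N$, let $p:=1+\frac1n$ and $f_n:=T_n(f)$. Let $U_n$ be the
minimizer in $W^{1,p}_0(\Omega)$ of the strictly convex and coercive functional
\[
U\mapsto\frac1p\into|\nabla U|^p-\into f_nU .
\]
Replacing $U$ by $|U|$ does not increase the functional, so $U_n\ge0$. We set
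\[
z_n:=|\nabla U_n|^{p-2}\nabla U_n,\qquad
v_n:=(U_n+n^{-n})^{1/n},\qquad w_n:=\frac{z_n}{v_n}.
\]
The Euler--Lagrange equation reads
\begin{equation}\label{EL}
\into z_n\cdot\nabla\psi=\into f_n\psi
\quad\text{for all $\psi\in W^{1,p}_0(\Omega)$.}
\end{equation}
Thanks to the shift $n^{-n}$, $v_n$ is a Lipschitz function of $U_n$, and
$0\le v_n-\frac1n\in W^{1,p}_0(\Omega)$. Since $\nabla U_n=|z_n|^{n-1}z_n$, we
have $\nabla v_n=\frac1nv_n^{1-n}\nabla U_n=\frac1nv_n|w_n|^{n-1}w_n$. Hence
\begin{equation}\label{pointwise}
v_n|\nabla v_n|=\frac{v_n^2}n\,|w_n|^n,\qquad
z_n\cdot\nabla v_n=\frac{v_n^2}n\,|w_n|^{n+1}.
\end{equation}

\begin{lemma}\label{estimates}
For every $n\ge N$ and $t\ge2/n$,
\begin{gather}
\into|w_n|^{n+1}\le n^2M,\label{estw}\\
|\{v_n>t\}|^{\frac{N-1}N}\le
\mathcal S_1\,(2|\Omega|)^{\frac1{n+1}}\Big(\frac Mt\Big)^{\frac n{n+1}}.
\label{estv}
\end{gather}
If $h$ satisfies \eqref{adm} and $n\ge1/c$, then
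$H(v_n)\in W^{1,p}_0(\Omega)$ and, for all $0\le\varphi\in C^1_c(\R^N)$,
\begin{equation}\label{estH}
\into\varphi\,|\nabla H(v_n)|\le\into f_nh(v_n)\varphi
-\into h(v_n)z_n\cdot\nabla\varphi+\frac Kn\into\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi=n-1/v_n$ in \eqref{EL}. The left hand side equals
$\frac1n\into|w_n|^{n+1}$ by \eqref{pointwise}, and $0\le\psi\le n$. This
proves \eqref{estw}.

The choice $\psi=T_k(U_n)$ gives $\into|\nabla T_k(U_n)|^p\le kM$. By the
inequalities of Sobolev and H\"older,
\[
k\,|\{U_n>k\}|^{\frac{N-1}N}\le\mathcal S_1\into|\nabla T_k(U_n)|
\le\mathcal S_1|\Omega|^{\frac1{n+1}}(kM)^{\frac n{n+1}}.
\]
If $v_n>t\ge2/n$, then $U_n>t^n-n^{-n}\ge t^n/2$. So \eqref{estv} follows on
taking $k=t^n/2$.

Finally, \eqref{pointwise} and the inequality $r^n\le r^{n+1}+1$ for $r\ge0$
give $v_n|\nabla v_n|\le z_n\cdot\nabla v_n+v_n^2/n$. Multiplying by $h'(v_n)$,
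we get
\[
|\nabla H(v_n)|\le z_n\cdot\nabla h(v_n)+\frac Kn .
\]
For $n\ge1/c$ we have $h(1/n)=H(1/n)=0$, so $h(v_n)$ and $H(v_n)$ lie in
$W^{1,p}_0(\Omega)$. We integrate the last inequality against $\varphi$ and use
\eqref{EL} with $\psi=h(v_n)\varphi$ to obtain \eqref{estH}.
\end{proof}

\begin{corollary}\label{limitv}
There are $q>1$ and $0\le v\in L^{\frac N{N-1},\infty}(\Omega)$ such that,
along a subsequence, $v_n\to v$ a.e. and in $L^q(\Omega)$.
\end{corollary}

\begin{proof}
By \eqref{estH} with $h=h_a$ and $\varphi=1$ on $\Omega$, the functions
$H_a(v_n)$, $n\ge1/a$, are bounded in $W^{1,1}_0(\Omega)$. Rellich's theorem
and a diagonal argument give a subsequence along which $\max\{v_n,1/j\}$
converges a.e. to a finite limit for every integer $j\ge1$. As
$|v_n-\max\{v_n,1/j\}|\le1/j$, this subsequence converges a.e. to a finite
function $v\ge0$. Fatou's lemma and \eqref{estv} yield
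\[
|\{v>t\}|\le(\mathcal S_1M/t)^{\frac N{N-1}}\quad\text{for all $t>0$.}
\]
Since $n\ge N$, \eqref{estv} also gives $|\{v_n>t\}|\le Ct^{-N^2/(N^2-1)}$ for
$t\ge1$, with $C$ independent of $n$. Thus, for $1<q<N^2/(N^2-1)$, the
functions $v_n^q$ are equi-integrable, and Vitali's theorem gives convergence
in $L^q(\Omega)$.
\end{proof}

Our solution will be $u:=v^{1/m}$.

\subsection{The limit vector field and condition (\ref{sol1})}

\begin{lemma}\label{limitw}
There is $w\in L^\infty(\Omega)^N$ with $|w|\le1$ such that $z:=vw$ satisfies
\eqref{sol1}. In particular, $z\in\DM^1(\Omega)$. Along a further subsequence,
for every bounded continuous function $G$,
\begin{equation}\label{weakz}
G(v_n)z_n\rightharpoonup G(v)z\quad\text{weakly in $L^1(\Omega)^N$.}
\end{equation}
\end{lemma}

\begin{proof}
For $1<r\le n+1$, H\"older's inequality and \eqref{estw} give
\[
\|w_n\|_{L^r(\Omega)^N}\le|\Omega|^{\frac1r-\frac1{n+1}}(n^2M)^{\frac1{n+1}}.
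\]
So a subsequence converges weakly in every $L^r(\Omega)^N$, $1<r<\infty$, to a
field $w$ with $\|w\|_{L^r(\Omega)^N}\le|\Omega|^{1/r}$. Letting $r\to\infty$
we find $|w|\le1$. By Corollary \ref{limitv}, $G(v_n)v_n\to G(v)v$ strongly in
$L^q(\Omega)$, and \eqref{weakz} follows because $z_n=v_nw_n$. Using it with
$G=1$, we pass to the limit in \eqref{EL} for $\psi\in C^1_c(\Omega)$ and get
\eqref{sol1}.
\end{proof}

\subsection{An inequality up to the boundary}

\begin{lemma}\label{lower}
Let $h$ be admissible. Then $H(v)\in BV(\R^N)$, and the distribution
\[
\mu_h:=\Div(h(v)z)+fh(v)
\]
is a finite measure on $\R^N$ which satisfies
\begin{equation}\label{muh}
\mu_h\ge|DH(v)|\quad\text{in $\R^N$},\qquad\mu_h(\R^N)=\into fh(v).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weakz} and dominated convergence, the right hand side of \eqref{estH}
tends to $\langle\mu_h,\varphi\rangle$. Taking $\varphi=1$ on $\Omega$, we see
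that the extensions by zero of $H(v_n)$, $n\ge1/c$, are bounded in
$W^{1,1}(\R^N)$. They converge to $H(v)$ in $L^1(\R^N)$ because $H$ is
Lipschitz. Hence $H(v)\in BV(\R^N)$ and, by lower semicontinuity of the total
variation,
\[
\int_{\R^N}\varphi\,|DH(v)|\le\langle\mu_h,\varphi\rangle
\quad\text{for all $0\le\varphi\in C^1_c(\R^N)$.}
\]
So $\mu_h$ is a nonnegative distribution supported in $\overline\Omega$, and
therefore a finite measure. Its mass is found by taking $\varphi=1$ on
$\overline\Omega$.
\end{proof}

We now apply this to the functions \eqref{ha}. For $a>0$ we write
\[
\mu_a:=\mu_{h_a},\qquad\ell_a:=H_a(v),\qquad Y_a:=\frac z{\max\{v,a\}}.
\]
We also set $\sigma:=\Div z+f$. By \eqref{sol1}, this distribution is supported
in $\partial\Omega$. Since $Y_a=z/a-h_a(v)z$, the definition of $\mu_a$ can be
rewritten as
\begin{equation}\label{divY}
\Div Y_a=\frac\sigma a-\mu_a-\frac f{\max\{v,a\}}\quad\text{in $\R^N$.}
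\end{equation}
We have $|Y_a|\le1$, and \eqref{divY} shows that $Y_a\in\DM^\infty(\Omega)$.
Two levels $k>a$ are related by
\begin{equation}\label{levels}
\frac{T_{a,k}(v)}{\max\{v,a\}}=\frac k{\max\{v,k\}},
\qquad\text{so that}\qquad T_{a,k}(v)\,Y_a=kY_k .
\end{equation}
Finally, $kh_k(v)\le\chi_{\{v>k\}}$ and $v$ is finite a.e., so \eqref{muh}
gives
\begin{equation}\label{tail}
k\mu_k(\R^N)\le\int_{\{v>k\}}f\longrightarrow0\quad\text{as $k\to\infty$.}
\end{equation}

\subsection{Absence of jumps}
The next lemma is the central step of the proof.

\begin{lemma}\label{key}
For every $a>0$ we have $\Hn(J_{\ell_a})=0$, where $J_{\ell_a}$ is the jump set
in $\Omega$, and
\begin{equation}\label{equality}
\mu_a=|D\ell_a|\quad\text{as measures in $\Omega$.}
\end{equation}
\end{lemma}

\begin{proof}
All measures in this proof are taken in $\Omega$, where $\sigma=0$. Write
$\ell:=\ell_a$ and, for $k>a$,
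\[
g_k:=T_{a,k}(v)=\Phi_k(\ell),\qquad\Phi_k(s):=\min\{ae^s,k\}.
\]
As $\Phi_k$ is bounded and Lipschitz, $g_k\in BV(\Omega)\cap L^\infty(\Omega)$.
By \eqref{levels} and \eqref{divY},
\[
\dv(g_kY_a)-g_k^*\dv Y_a=k\dv Y_k-g_k^*\dv Y_a=g_k^*\mu_a-k\mu_k,
\]
because the two terms containing $f$ cancel. Thus \eqref{leibniz} gives
\begin{equation}\label{upper}
g_k^*\mu_a-|Dg_k|\le k\mu_k .
\end{equation}

To bound the left hand side from below, consider
\[
\delta(s,t):=\frac{s+t}2\log\frac st-(s-t),\qquad s\ge t>0.
\]
We have $\delta(s,s)=0$. For $s>t$ we have $\delta(s,t)>0$, since the strict
convexity of $1/r$ implies $\int_t^s\frac{dr}r>\frac{2(s-t)}{s+t}$. We compare
$g_k^*|D\ell|$ with $|Dg_k|$ by means of \eqref{chain}. Outside $S_\ell$,
\[
g_k^*=\Phi_k(\tilde\ell)\ge\Phi_k'(\tilde\ell).
\]
On $J_\ell$, as $\log\Phi_k$ is $1$-Lipschitz,
\[
g_k^*=\frac{\Phi_k(\ell^\lor)+\Phi_k(\ell^\land)}2,\qquad
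\ell^\lor-\ell^\land\ge\log\frac{\Phi_k(\ell^\lor)}{\Phi_k(\ell^\land)}.
\]
Therefore
\[
g_k^*|D\ell|-|Dg_k|\ge
\delta\big(\Phi_k(\ell^\lor),\Phi_k(\ell^\land)\big)\,\Hn\res J_\ell .
\]
The measure $\mu_a-|D\ell|$ is nonnegative by \eqref{muh}, and $g_k^*\ge a$, so
we also have $g_k^*(\mu_a-|D\ell|)\ge a(\mu_a-|D\ell|)$. Adding these two
inequalities and using \eqref{upper}, we arrive at
\[
a\,(\mu_a-|D\ell|)(\Omega)
+\int_{J_\ell}\delta\big(\Phi_k(\ell^\lor),\Phi_k(\ell^\land)\big)\,d\Hn
\le k\mu_k(\Omega).
\]
Let $k\to\infty$. By \eqref{tail} and Fatou's lemma,
\[
a\,(\mu_a-|D\ell|)(\Omega)
+\int_{J_\ell}\delta\big(ae^{\ell^\lor},ae^{\ell^\land}\big)\,d\Hn\le0 .
\]
The measure in the first term is nonnegative and the integrand in the second is
strictly positive. Both assertions follow.
\end{proof}

\begin{corollary}\label{dtbv}
The function $u=v^{1/m}$ belongs to $DTBV(\Omega)$.
\end{corollary}

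\begin{proof}
For $0<a<b<\infty$, the truncation $T_{a,b}(u)=\min\{a\exp(\ell_{a^m}/m),b\}$
is a Lipschitz function of $\ell_{a^m}$, so it lies in $BV(\Omega)$.

Let $x\in S^*_u$, and choose rational numbers with
$0\le u^\land(x)<a<b<u^\lor(x)$. Neither $\{u<a\}$ nor $\{u>b\}$ has density
$0$ at $x$. The function $\ell_{a^m}$ vanishes on the first set and exceeds
$m\log(b/a)$ on the second, so $x\in S_{\ell_{a^m}}$. Thus $S_u^*$ is covered
by countably many sets $S_{\ell_{a^m}}$, and
$\Hn(S_{\ell_{a^m}})=\Hn(J_{\ell_{a^m}})=0$ by Lemma \ref{key}.
\end{proof}

\subsection{Proof of condition (\ref{sol2})}
The equality \eqref{equality} extends to every admissible function by
linearity.

\begin{lemma}\label{lemsol2}
For all $0<a<b<\infty$, identity \eqref{sol2} holds and
$T_b(u)^{m+1}\in BV(\Omega)$.
\end{lemma}

\begin{proof}
Let $h$ satisfy \eqref{adm}. Then $\bar h:=Kh_c-h$ satisfies \eqref{adm} too,
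and its associated function is $\bar H=KH_c-H$. By \eqref{equality},
\[
\mu_h+\mu_{\bar h}=K\mu_c=K|D\ell_c|\le|DH(v)|+|D\bar H(v)|
\quad\text{in $\Omega$.}
\]
By \eqref{muh}, $\mu_h\ge|DH(v)|$ and $\mu_{\bar h}\ge|D\bar H(v)|$. Hence
$\mu_h=|DH(v)|$ in $\Omega$.

We apply this to the admissible function $h(s):=T_{a,b}(s^{1/m})-a$, for which
\[
h(v)=T_{a,b}(u)-a,\qquad
H(v)=\int_a^{T_{a,b}(u)}r^m\,dr=\frac{T_{a,b}(u)^{m+1}-a^{m+1}}{m+1}.
\]
By \eqref{pairing} and \eqref{sol1}, $\mu_h=(z,DT_{a,b}(u))$ in $\Omega$, and
\eqref{sol2} is proved. Moreover, \eqref{muh} gives
$\into|DT_{a,b}(u)^{m+1}|\le(m+1)bM$. Letting $a\to0$, we conclude by lower
semicontinuity that $T_b(u)^{m+1}\in BV(\Omega)$.
\end{proof}

\subsection{The boundary condition}
It remains to read \eqref{divY} and \eqref{levels} on $\partial\Omega$.

\begin{lemma}\label{boundary}
The trace $v^\Omega$ belongs to $L^1(\partial\Omega)$, and $z$ has the weak
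normal trace $[z,\nu]=-v^\Omega$.
\end{lemma}

\begin{proof}
Since $\Div z=-f+\sigma$, by \eqref{green} we have to show that $\sigma$ is a
finite measure equal to $v^\Omega\,\Hn\res\partial\Omega$.

Fix $a>0$. Taking traces in $T_{a,k}(v)=\min\{ae^{\ell_a},k\}$ and letting
$k\to\infty$, we see that $v^\Omega$ is finite $\Hn$-a.e. and that
$\ell_a^\Omega=H_a(v^\Omega)$. Put $\theta_a:=-[Y_a,\nu]$, so that
$|\theta_a|\le1$. By Lemma \ref{anz} and \eqref{green}, $\Div Y_a$ is a finite
measure whose restriction to $\partial\Omega$ has density $\theta_a$. Then
\eqref{divY} shows that $\sigma$ is a finite measure and that
\begin{equation}\label{bd1}
\sigma-a\mu_a\res\partial\Omega=a\theta_a\,\Hn\res\partial\Omega .
\end{equation}
For $k>a$, \eqref{levels} and \eqref{leibnizbd} give
$k\theta_k=T_{a,k}(v^\Omega)\theta_a$. So \eqref{bd1} at level $k$ reads
\[
\sigma-k\mu_k\res\partial\Omega
=T_{a,k}(v^\Omega)\,\theta_a\,\Hn\res\partial\Omega .
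\]
By \eqref{tail}, the left hand side tends to $\sigma$ in total variation as
$k\to\infty$. Hence the densities on the right converge in
$L^1(\partial\Omega)$, necessarily to their pointwise limit. We obtain
\begin{equation}\label{bd2}
\sigma=\rho\,\Hn\res\partial\Omega,\qquad
\rho=\max\{v^\Omega,a\}\,\theta_a\in L^1(\partial\Omega).
\end{equation}
Being the density of $\sigma$, $\rho$ does not depend on $a$. Letting $a\to0$
we get $|\rho|\le v^\Omega$.

For the opposite bound, we insert \eqref{bd2} in \eqref{bd1} and find that
$\mu_a\res\partial\Omega$ has density $\rho/a-\theta_a=h_a(v^\Omega)\rho$. The
inequality $\mu_a\ge|D\ell_a|$ of \eqref{muh} holds in all of $\R^N$.
Restricting it to $\partial\Omega$ and using \eqref{ext}, we get
\[
h_a(v^\Omega)\,\rho\ge H_a(v^\Omega)=\int_0^{v^\Omega}t\,h_a'(t)\,dt
\ge a\,h_a(v^\Omega)\quad\text{$\Hn$-a.e. on $\partial\Omega$.}
\]
Thus $\rho\ge a$ holds $\Hn$-a.e. on $\{v^\Omega>a\}$. As $a$ ranges over the
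positive rationals, this gives $\rho\ge v^\Omega$ on $\{v^\Omega>0\}$. Together
with $|\rho|\le v^\Omega$, it proves that $\rho=v^\Omega$ $\Hn$-a.e. on
$\partial\Omega$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Take $u=v^{1/m}$. Then $u^m\in L^{\frac N{N-1},\infty}(\Omega)$ by Corollary
\ref{limitv}, and $u\in DTBV(\Omega)$ by Corollary \ref{dtbv}. Lemma
\ref{limitw} provides $w$ with $|w|\le1$ such that $z=u^mw$ lies in
$\DM^1(\Omega)$ and satisfies \eqref{sol1}. Lemma \ref{lemsol2} gives
\eqref{sol2} and $T_b(u)^{m+1}\in BV(\Omega)$ for all $0<a<b<\infty$. Since
$v^\Omega=(u^\Omega)^m$, Lemma \ref{boundary} shows that
$[z,\nu]=-(u^\Omega)^m\in L^1(\partial\Omega)$, which contains \eqref{sol3}.
\end{proof}

\end{document}
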